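\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\IN}{^{\mathrm{in}}}
\newcommand{\OUT}{^{\mathrm{out}}}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf Rigidity of Quaternionic Analysis and Creation of Pairs from the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic, regular and doubly regular functions of quaternionic analysis
split into two halves. In Minkowski space these become the positive and negative
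frequency solutions of the wave, Weyl and Maxwell equations.
We determine all rapidly decreasing deformations of these equations -- by a
metric, a unitary gauge field and a potential, of arbitrary size -- that respect
the splitting. They are exactly those for which the Weyl tensor, the curvature
of the gauge field and the potential vanish.
In physical terms, every other such background creates pairs of massless
particles from the vacuum. This is a converse of Parker's theorem.
The statement is false to first order in the deformation, because of the middle
component that Frenkel and Libine found in their study of vacuum polarization.
The proof is non-perturbative. Causality and the optical theorem show that a
background which creates no pairs does not scatter at all, and conformally flat
coordinates are then read off from the deformed plane waves.
\end{abstract}

\section{Introduction}

Cauchy's formula separates a Laurent polynomial into a part regular at the
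origin and a part regular at infinity. Quaternionic analysis rests on a
splitting of the same kind. Let $\HC$ be the algebra of complexified
quaternions, identified with $2\times2$ matrices $Z=(z_{ij})$, let
$N(Z)=\det Z$, and let
$$
\Zh=\BB C[z_{11},z_{12},z_{21},z_{22},N(Z)^{-1}].
$$
The harmonic functions in $\Zh$ decompose as
\begin{equation}  \label{splitting}
{\cal H}={\cal H}^+\oplus{\cal H}^-,
\end{equation}
and there are similar decompositions of regular and doubly regular functions
\cite{FL08,FL19}. Under the Cayley transform these three classes of functions
become solutions of the wave, Weyl and Maxwell equations, and the two summands
become the solutions of positive and negative frequency. In quantum field
theory such a splitting specifies the vacuum.

In \cite{FL15} Frenkel and Libine constructed a deformation of quaternionic
analysis, based on a conformally flat anti de Sitter metric, in which
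(\ref{splitting}) survives. They also studied the integrals
\begin{equation}  \label{fork}
(If)(Z_1,Z_2)=\frac i{2\pi^3}\int_{W\in U(2)}
\frac{f(W)\,dV}{N(W-Z_1)\cdot N(W-Z_2)}, \qquad f\in\Zh,
\end{equation}
which describe the scalar vacuum polarization. Here each $Z_j$ lies in one of
the two domains $\BB D^\pm$ with Shilov boundary $U(2)$. They found a
decomposition $\Zh=\Zh^-\oplus\Zh^0\oplus\Zh^+$ and showed that the two
integrals with $Z_1$, $Z_2$ in the same domain both vanish exactly when
$f\in\Zh^0$.

The integrals (\ref{fork}) are themselves a statement about deformations.
Add a potential $\epsilon f$ to the Laplacian and follow the solutions once
around $U(2)$. The first variation of the monodromy has four blocks with respect
to (\ref{splitting}), and up to constants their kernels are the four integrals
(\ref{fork}). The blocks that mix ${\cal H}^+$ with ${\cal H}^-$ are those with
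$Z_1$, $Z_2$ in the same domain. So, to first order, an infinite-dimensional
space of nontrivial deformations preserves the splitting. In Minkowski space the
Fourier transforms of the elements of $\Zh^0$ are supported at spacelike momenta
(\cite{FL15}, Section 8), and a single quantum of spacelike momentum cannot
decay into a pair.

This leads to the question of which deformations preserve the splitting
\emph{exactly}, with all orders taken into account. In physics it is the question
of which external fields create no pairs. Parker showed that conformally
invariant fields are not created in conformally flat space-times \cite{Pa}.
For weak gravitational fields, the leading term of the creation probability is a
quadratic expression in the Weyl tensor at timelike momenta \cite{ZS,Fr,CV};
the electromagnetic counterpart is due to Schwinger \cite{Sch}. These formulas
do not give a converse of Parker's theorem, since they vanish on all backgrounds
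with spacelike spectrum. Moreover, exact cancellations do occur. There are
nontrivial time-dependent backgrounds, homogeneous in space, that create no
particles at all (see \cite{LM} and the references there).

We answer the question for backgrounds that decrease rapidly in space and time.
Let the wave, Weyl or Maxwell equation be deformed by a Lorentzian metric $g$,
a unitary gauge field $A$ (in the first two cases) and a Hermitian potential $V$
(in the first case), all differing from their flat values by Schwartz functions.
Let $S$ be the scattering operator. We prove that
\begin{equation}  \label{main-intro}
\begin{matrix} \text{$S$ preserves} \\ \text{positive frequencies} \end{matrix}
\quad\Longleftrightarrow\quad S=1 \quad\Longleftrightarrow\quad
\operatorname{Weyl}(g)=0,\ \ F_A=0,\ \ V=0
\end{equation}
(Theorem \ref{main}). No smallness, symmetry or analyticity is assumed.
Thus, in this class, the splitting determines the conformal structure and the
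gauge field, and $\Zh^0$ has no nonlinear counterpart. In particular, every
space-time in this class that is not conformally flat creates photons.
For Weyl fermions we prove more: every nontrivial background creates pairs of
arbitrarily small energy (Corollary \ref{soft}).

The closest earlier results concern perturbations of compact support.
For these, Fewster and Verch deduced $S=1$ from invariance of the vacuum by means
of the Reeh-Schlieder property (see the proof of Theorem 6.13 in \cite{FV}).
Oksanen, Rakesh and Salo proved that a metric which is flat outside a compact
set, and whose scalar wave operator scatters plane waves trivially, is flat
\cite{ORS}. Compact support excludes the phenomenon described above, because a
nonzero function with spacelike spectrum never has compact support.
The Reeh-Schlieder argument needs an open set causally disjoint from the
perturbation, and in our setting there is none.

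We replace it by a forward dispersion relation, in the tradition of
\cite{GGT,AADNR}. By causality, the amplitude for a plane wave to continue in
its own direction is the boundary value of a holomorphic function of the
frequency, when the transferred frequency is kept fixed. If no pairs are created,
this boundary value vanishes on an interval, hence everywhere. The optical
theorem then forces $S=1$. The second half of the proof takes two ideas from
\cite{ORS}: trivial scattering excludes caustics, and the phases of plane waves
provide flat coordinates. We carry them out for non-compact perturbations and for
systems. Spinors and Maxwell fields are handled by a divisibility argument for
polynomials in a spinor variable. The study of wave equations on compactified
Minkowski space through their monodromy goes back at least to Guillemin \cite{Gu}.
We do not treat massive fields or long-range backgrounds. In particular, the
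rational functions in $\Zh$ decrease too slowly to be covered, although Schwartz
functions with spacelike spectrum are.

The paper is organized as follows. In Section \ref{prelim-section} we fix
notations for the free equations. In Section \ref{def-section} we introduce the
deformations and state the main theorem. Section \ref{optical-section} contains
the optical theorem, and in Section \ref{forward-section} we prove the first
equivalence in (\ref{main-intro}) (Theorem \ref{no-scattering}).
In Sections \ref{geodesic-section} and \ref{wave-section} we show that $S=1$
forces plane waves to propagate without caustics and without distortion.
In Section \ref{flat-section} we complete the proof. Finally, in Section
\ref{ex-section} we compute the second order term for potentials with spacelike
spectrum and show by examples that the hypotheses cannot be dropped.

\section{Preliminaries}  \label{prelim-section}

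Let $\BB M=\BB R^4$ be Minkowski space, with points $X=(t,x)$ and metric
$\eta=dt^2-dx^2$. The universal cover of $U(2)$ is the Einstein cylinder
$\BB E=\BB R\times S^3$. We write $Z=e^{i\tau}y$ with $y\in SU(2)=S^3$ and give
$\BB E$ the metric $\tilde\eta=d\tau^2-dy^2$. The Cayley transform identifies
$\BB M$ with the region $|\tau|+\delta<\pi$, where $\delta$ is the distance from
a base point of $S^3$, and there $\tilde\eta=\Omega^2\eta$. The complement of
$\BB M$ is the union of the closed sets
$$
\BB E^\pm=\{\pm\tau\ge\pi-\delta\}.
$$
They have connected interiors and meet in a single point $i^0$.

A smooth function on $\BB M$ is called \emph{tempered} if each of its derivatives
grows at most polynomially. Smooth functions, spinors and forms on $\BB E$
restrict to tempered ones on $\BB M$. Those that vanish on $\BB E^+\cup\BB E^-$
restrict precisely to the Schwartz ones. Conformal weights, which are powers of
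$\Omega$, do not affect these statements and will be suppressed.

We treat three equations $P_0u=0$ at once and label them by $n=0,1,2$:
$$
\begin{array}{lll}
n=0: & P_0=\square=\partial_t^2-\Delta, & u:\BB M\to\BB C^r; \\
n=1: & P_0=-i(\partial_t+\sigma\cdot\nabla), & u:\BB M\to\BB C^2\otimes\BB C^r; \\
n=2: & P_0u=\square u-d(\partial^\mu u_\mu), & \text{$u$ a complex 1-form}, \quad r=1.
\end{array}
$$
Here $\sigma=(\sigma^1,\sigma^2,\sigma^3)$ are the Pauli matrices. In each case
$P_0$ is symmetric for the pairing
$$
(v,u)=\int_{\BB M}\langle v,u\rangle\,dX,
$$
where $\langle\,,\rangle$ is the standard Hermitian form for $n=0,1$ and
$-\eta^{\mu\nu}\bar v_\mu u_\nu$ for $n=2$. A \emph{free solution} is a tempered
solution of $P_0u=0$, and a \emph{source} is a Schwartz function of the same type
as $u$. The \emph{field strength} of $u$ is $\psi=u$ for $n=0,1$ and $\psi=du$ for
$n=2$.

For $n=2$ we require sources to be divergence free, and we identify two 1-forms
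with the same field strength. This does not affect their pairings with sources.
We recall that a closed Schwartz form on $\BB R^4$ of degree 2 or 3 has a Schwartz
primitive, and that a closed tempered form has a tempered primitive.

For $\theta\in S^2$ put $\ell_\theta=t-\theta\cdot x$. The space of
\emph{polarizations} ${\cal P}_\theta$ is $\BB C^r$ for $n=0$, the space
$\{\chi;\ (\sigma\cdot\theta)\chi=\chi\}$ for $n=1$, and the space of complex
spatial covectors orthogonal to $\theta$ for $n=2$. The form $\langle\,,\rangle$
is positive definite on it. If $\chi\in{\cal P}_\theta$ and $f$ is tempered, then
$f(\ell_\theta)\chi$ is a free solution. In particular, we have the
\emph{plane waves}
$$
e_{\omega,\theta}\chi=e^{-i\omega\ell_\theta}\chi, \qquad \omega\in\BB R.
$$
A superposition of plane waves with $\omega>0$ is said to have \emph{positive
frequency}. It is a \emph{positive wave packet} if its amplitude is smooth and
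compactly supported in $(0,\infty)\times S^2$. Wave packets extend to smooth
solutions on $\BB E$.

For a source $\rho$ define $\hat\rho(\omega,\theta)\in{\cal P}_\theta$ by
$\langle\chi,\hat\rho(\omega,\theta)\rangle=(e_{\omega,\theta}\chi,\rho)$.
Let $G_0^\pm$ be the retarded and advanced Green operators of $P_0$, and let
$G_0=G_0^+-G_0^-$. The usual Fourier representation reads
\begin{equation}  \label{G0}
G_0\rho=i\int_{S^2}\int_{\BB R}\hat\rho(\omega,\theta)\,e^{-i\omega\ell_\theta}\,
m(\omega)\,d\omega\,d\theta, \qquad
m(\omega)=\frac1{(2\pi)^3}\cdot
\begin{cases}\omega/2 & \text{if $n=0,2$;}\\ \omega^2 & \text{if $n=1$.}\end{cases}
\end{equation}
Thus $G_0\rho=0$ if and only if $\hat\rho=0$.

\section{Deformations and the Scattering Operator}  \label{def-section}

In this section we define the deformed equations and their scattering operator,
and state the main theorem. A \emph{deformation} consists of
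\begin{itemize}
\item a Lorentzian metric $g$ on $\BB M$ such that $g-\eta$ is Schwartz and $dt$
is everywhere timelike;
\item a Schwartz 1-form $A$ with values in $\mathfrak u(r)$, where $A=0$ if $n=2$;
\item a Schwartz function $V$ with values in Hermitian $r\times r$ matrices, where
$V=0$ if $n=1,2$.
\end{itemize}
We write $F_A$ for the curvature of $A$, and $\nabla$ for the connection given by
$g$ and $A$. The deformed equations are
$$
\bigl(\nabla^\mu\nabla_\mu+\tfrac16R+V\bigr)u=0, \qquad
-i\sigma^a\nabla_au=0, \qquad d*_gdu=0.
$$
The sign of the scalar curvature $R$ is the one that makes the first equation
conformally covariant. In the second, $\sigma^0=1$, and the index $a$ refers to the
orthonormal frame obtained from $dt,dx^1,dx^2,dx^3$ by the Gram-Schmidt process.
After including the volume density of $g$, each equation takes the form
$$
Pu=0, \qquad P=P_0+Q,
$$
where $Q$ is symmetric and has Schwartz coefficients. For $n=2$, the form $Qu$ is
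divergence free and depends only on $du$. The field strength of a solution
satisfies a system
\begin{equation}  \label{L}
L\psi=0, \qquad L=g^{\mu\nu}\partial_\mu\partial_\nu+B^\mu\partial_\mu+C,
\end{equation}
with Schwartz matrices $B^\mu$ and $C$. For $n=1$ this is the square of the Dirac
operator, and for $n=2$ it is the Hodge-de Rham wave operator.

There is a constant $c$ such that every causal curve of $g$ satisfies
\begin{equation}  \label{speed}
|dx/dt|\le1+c(1+t^2)^{-1}.
\end{equation}
In particular, the slices $t=const$ are Cauchy surfaces of $(\BB M,g)$.
The metric $\Omega^2g$ extends to a smooth metric $\tilde g$ on $\BB E$ that equals
$\tilde\eta$ on $\BB E^\pm$. By conformal covariance the equation $Pu=0$ extends to
$\BB E$, and it is the free equation on $\BB E^\pm$. The same holds for the
associated system (\ref{L}), written for $\tilde g$.

\begin{lem}
The space-time $(\BB E,\tilde g)$ is globally hyperbolic. The set $\BB E^-$ contains
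its own past, and $\BB E^+$ contains its own future.
\end{lem}

\begin{proof}
Since $\tilde g=\tilde\eta$ at the points of $\BB E^-$, a past-directed timelike
curve through such a point passes at once into the interior of $\BB E^-$. So it
never leaves $\BB E^-$. The same applies to $\BB E^+$ and future-directed curves.

The form $d\tau$ is timelike outside a compact set $K\subset\BB M$. Follow a timelike
curve into the past and suppose that it stays in $\BB M$. If $t$ remains bounded,
the curve has an endpoint by (\ref{speed}). Otherwise it eventually avoids $K$, so
$\tau$ is monotone and bounded on it, and again it has an endpoint. Hence every
inextendible timelike curve enters $\BB E^-$, and meets $\{\tau=-2\pi\}$ exactly once.
\end{proof}

We can therefore use the standard theory of normally hyperbolic operators
\cite{BGP}, applied to the Dirac square if $n=1$ and to the Hodge-de Rham operator
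on 1-forms if $n=2$. It provides Green operators $G^\pm$ with these properties.
\begin{enumerate}
\item[(G1)] For every source $\rho$, the function $G^\pm\rho$ is the unique smooth
solution of $Pw=\rho$ on $\BB E$ that vanishes on $\BB E^\mp$. It depends continuously
on $\rho$.
\item[(G2)] $(G^+\rho',\rho)=(\rho',G^-\rho)$.
\item[(G3)] If $\rho$ vanishes on an open set $U\subset\BB M$ that contains its own
past in $(\BB M,g)$, then $G^+\rho$ vanishes on $U$. The same is true for $G^-$ and the
future.
\end{enumerate}

For a free solution $u$ we define two solutions of the deformed equation and a
source:
$$
u\IN=u-G^+Qu, \qquad u\OUT=u-G^-Qu, \qquad \rho_u=Qu\IN.
$$
Since $P_0(u\IN-u)=-\rho_u$, uniqueness for the free equation gives
\begin{equation}  \label{LS}
u\IN=u-G_0^+\rho_u.
\end{equation}
The \emph{scattering operator} is
\begin{equation}  \label{S}
Su=u-G_0\rho_u.
\end{equation}
Then $u\IN=Su-G_0^-\rho_u$, and hence $u\IN=(Su)\OUT$. If $u$ is a smooth free solution
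on $\BB E$, then $u\IN$ equals $u$ on $\BB E^-$ and $Su$ on $\BB E^+$. So $S$ is the
monodromy of the deformed equation.

\begin{thm}  \label{main}
Let $n=0$, $1$ or $2$. The following conditions on a deformation are equivalent:
\begin{enumerate}
\item $S$ maps every positive wave packet to a solution of positive frequency;
\item $Su=u$ for every free solution $u$;
\item the Weyl tensor of $g$, the curvature $F_A$ and the potential $V$ all vanish.
\end{enumerate}
\end{thm}

Positive wave packets lie in the closure of ${\cal H}^+$ (or of its analogue for
$n=1,2$) in the space of smooth solutions on $\BB E$, and this closure consists of
solutions of positive frequency. So conditions 1 and 2 are also equivalent to its
invariance under $S$. In the quantized theory, condition 1 says that the
Bogoliubov coefficient $\beta$ is zero, that is, no pairs are created.

\section{Amplitudes and the Optical Theorem}  \label{optical-section}

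For free solutions $v$ and $u$ we define the \emph{amplitude}
$$
T(v,u)=(v,\rho_u), \qquad\text{so that}\qquad
T(e_{\omega',\theta'}\chi',u)=\langle\chi',\hat\rho_u(\omega',\theta')\rangle.
$$
The source $Q(e_{\omega,\theta}\chi)$ depends continuously on $\omega$, $\theta$, $\chi$,
and its Schwartz seminorms grow polynomially in $\omega$. By (G1), the amplitude
between two plane waves is continuous and polynomially bounded in the two
frequencies. The amplitude between superpositions is the corresponding
superposition of amplitudes. By (\ref{G0}) and (\ref{S}), condition 1 of Theorem
\ref{main} is therefore equivalent to
\begin{equation}  \label{nopairs}
T(e_{\omega',\theta'}\chi',e_{\omega,\theta}\chi)=0
\qquad\text{whenever $\omega'<0<\omega$}.
\end{equation}
The left side of (\ref{nopairs}) is the amplitude for the creation of a pair with
energies $\omega$ and $-\omega'$. The next lemma is the optical theorem.

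\begin{lem}  \label{optical}
For all free solutions $v$ and $u$,
$$
T(v,u)-\overline{T(u,v)}=-(\rho_v,G_0\rho_u)
=-i\int_{S^2}\int_{\BB R}\langle\hat\rho_v,\hat\rho_u\rangle\,m(\omega)\,d\omega\,d\theta.
$$
\end{lem}

\begin{proof}
By (\ref{LS}) and (G2),
$$
T(v,u)=(v\IN,Qu\IN)+(\rho_v,G_0^-\rho_u), \qquad
\overline{T(u,v)}=(Qv\IN,u\IN)+(\rho_v,G_0^+\rho_u).
$$
The first terms agree because $Q$ is symmetric. Subtract and use (\ref{G0}).
\end{proof}

\begin{lem}  \label{schwartz}
If $Su=u$, then $u\IN=u\OUT$ and $u\IN-u$ is a Schwartz function.
If $Sv=v$ for every plane wave $v$, then $Su=u$ for every free solution $u$.
\end{lem}

\begin{proof}
If $Su=u$, then $u\IN=(Su)\OUT=u\OUT$. Also $G_0\rho_u$ vanishes on $\BB M$, and hence
on $\BB E$, since $\BB M$ contains the Cauchy surface $\tau=0$ except for one point.
So $G_0^+\rho_u=G_0^-\rho_u$ vanishes on $\BB E^+\cup\BB E^-$, and the first statement
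follows from (\ref{LS}). For $n=2$ we obtain a Schwartz field strength and take a
Schwartz primitive.

Now let $u$ be any free solution and let $v$ be a plane wave with $Sv=v$. Then
$\hat\rho_v=0$, and $\rho_v=-P_0w$ with $w=v\IN-v$ Schwartz. By Lemma \ref{optical},
$$
T(v,u)=\overline{T(u,v)}=(\rho_v,u)=-(w,P_0u)=0.
$$
If this holds for all plane waves $v$, then $\hat\rho_u=0$, and so $Su=u$.
\end{proof}

\section{The Forward Amplitude}  \label{forward-section}

In this section we prove that a deformation which creates no pairs does not scatter.
Fix $\theta\in S^2$ and $\chi\in{\cal P}_\theta$, write $\ell=\ell_\theta$, and consider the
\emph{forward amplitude}
$$
\Theta(\omega',\omega)=T(e_{\omega',\theta}\chi,\,e_{\omega,\theta}\chi),
\qquad \omega',\omega\in\BB R.
$$
Its Fourier transform
\begin{equation}  \label{K}
K(s',s)=\frac1{(2\pi)^2}\iint\Theta(\omega',\omega)\,
e^{-i\omega's'+i\omega s}\,d\omega'\,d\omega
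\end{equation}
is a tempered distribution. For test functions $h$ and $f$ we have
$$
T\bigl(h(\ell)\chi,f(\ell)\chi\bigr)=\iint\overline{h(s')}\,K(s',s)\,f(s)\,ds'\,ds.
$$

\begin{lem}  \label{causal}
The distribution $K$ is supported in the half-plane $s'-s\ge-\pi c$, where $c$ is the
constant in (\ref{speed}).
\end{lem}

\begin{proof}
Let $b(t)=c\int_{-\infty}^t(1+s^2)^{-1}ds$, so that $0\le b\le\pi c$. By (\ref{speed}),
the function $\ell+b(t)$ does not decrease along future-directed causal curves.
Hence $U=\{\ell+b(t)<a\}$ contains its own past, and
$$
\{\ell<a-\pi c\}\subset U\subset\{\ell<a\}.
$$
If $f$ is supported in $(a,\infty)$, then $u=f(\ell)\chi$ and $Qu$ vanish on $U$.
By (G3), so do $u\IN$ and $\rho_u$. Therefore $T(h(\ell)\chi,u)=0$ whenever $h$ is
supported in $(-\infty,a-\pi c)$.
\end{proof}

\begin{prop}  \label{dispersion}
Let $\epsilon>0$. Suppose that $\Theta(\omega',\omega)=0$ whenever $\omega'<0<\omega$ and
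$\omega-\omega'<\epsilon$. Then $\Theta(\omega,\omega)=0$ for every $\omega\in\BB R$.
\end{prop}

\begin{proof}
Let $0<p_0<\epsilon$, let $k$ be a test function supported in $(p_0,\epsilon)$, and put
$$
\Theta_k(\omega')=\int\Theta(\omega',\omega'+p)\,k(p)\,dp.
$$
This is a continuous function of polynomial growth. By hypothesis it vanishes on the
interval $(-p_0,0)$.

With $p=\omega-\omega'$, the exponent in (\ref{K}) is $-i\omega'(s'-s)+ips$. So the Fourier
transform of $\Theta_k$ is obtained by writing $K$ in the variables $s'-s$ and $s$, and
pairing it in $s$ with a Schwartz function. By Lemma \ref{causal}, it is supported in a
half-line. Consequently $\Theta_k$ is the boundary value of a function holomorphic in
a half-plane. Since it vanishes on an interval, it is zero by the reflection principle.

Thus $\Theta(\omega',\omega'+p)=0$ for all $\omega'\in\BB R$ and $0<p<\epsilon$.
It remains to let $p\to0$.
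\end{proof}

\begin{thm}  \label{no-scattering}
If (\ref{nopairs}) holds, then $Su=u$ for every free solution $u$.
For $n=1$ it is enough to assume (\ref{nopairs}) for $\theta'=\theta$, $\chi'=\chi$ and
$\omega-\omega'<\epsilon$, with some $\epsilon>0$.
\end{thm}

\begin{proof}
Let $u=e_{\omega,\theta}\chi$. By Proposition \ref{dispersion} we have $T(u,u)=0$, and
Lemma \ref{optical} gives
\begin{equation}  \label{balance}
\int_{S^2}\int_{\BB R}|\hat\rho_u(\omega',\theta')|^2\,m(\omega')\,d\omega'\,d\theta'=0.
\end{equation}
If $n=1$, then $m>0$ away from zero, so $\hat\rho_u=0$.

Let $n=0$ or $2$, so that $m(\omega')$ has the sign of $\omega'$. If $\omega>0$, then
$\hat\rho_u$ vanishes for $\omega'<0$ by (\ref{nopairs}), and (\ref{balance}) gives
$\hat\rho_u=0$. Now let $\omega<0$, and let $v$ be a plane wave of positive frequency.
We have just seen that $\hat\rho_v=0$, so $T(u,v)=0$, and Lemma \ref{optical} gives
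$T(v,u)=0$. Hence $\hat\rho_u$ vanishes for $\omega'>0$, and (\ref{balance}) again gives
$\hat\rho_u=0$. The case $\omega=0$ follows by continuity.

So $S$ fixes every plane wave, and Lemma \ref{schwartz} completes the proof.
\end{proof}

\section{Null Geodesics and Phase Functions}  \label{geodesic-section}

In this section and the next we assume that $S=1$. Our first goal is to show that
plane wave fronts pass through the deformation without forming caustics.

\begin{lem}  \label{same-line}
Every null geodesic of $g$ is asymptotic to one and the same null line as $t\to-\infty$
and as $t\to+\infty$.
\end{lem}

\begin{proof}
We first produce a free solution on $\BB E$ that is singular along a single null
geodesic. On $\HC$ the covector $dz_{11}$ is null. Hence there is a constant $\xi\ne0$
such that all the polynomials $z_{11}^k\,\xi$ are free field strengths (harmonic,
regular or doubly regular functions). On $U(2)$ the series
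$$
\sum_{k\ge0}z_{11}^k\,\xi=(1-z_{11})^{-1}\xi
$$
converges in the sense of distributions. Its singular support is the set $z_{11}=1$,
whose preimage in $\BB E$ is the null geodesic $y=\operatorname{diag}(e^{-i\tau},e^{i\tau})$.
Translating by isometries, we get such a distribution $\psi$ for every null geodesic
$\gamma$ of $\tilde\eta$.

Let $\psi'$ be the deformed field strength on $\BB E$ that equals $\psi$ in the interior of
$\BB E^-$. Since $S$ fixes the partial sums of the series, and the Cauchy problem is
well posed for distributions, $\psi'=\psi$ in the interior of $\BB E^+$ as well.
Now $\psi'$ solves a system whose principal symbol is the scalar $\tilde g^{\mu\nu}p_\mu p_\nu$.
By propagation of singularities \cite{De}, its singular support is a union of null
geodesics of $\tilde g$. Each of them enters the interior of $\BB E^-$, where it must
coincide with $\gamma$. So there is exactly one, and it also coincides with $\gamma$ in the
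interior of $\BB E^+$.

Every null geodesic of $\tilde g$ arises in this way. If it meets $\BB M$, it has contact
of infinite order with $\gamma$ at the two points where it enters and leaves $\BB M$, because
$\tilde g-\tilde\eta$ vanishes there to infinite order. In the coordinates of $\BB M$ this
says that it is asymptotic to the line $\gamma\cap\BB M$ at both ends.
\end{proof}

\begin{prop}  \label{phase}
For every $\theta\in S^2$ there is a smooth real function $\phi_\theta$ on $\BB M$ with the
following properties:
\begin{enumerate}
\item $d\phi_\theta$ is null and nowhere zero, and $\phi_\theta$ does not decrease along
future-directed causal curves;
\item as $t\to\pm\infty$, the function $\phi_\theta-\ell_\theta$ and all its derivatives are
$O(|t|^{-N})$ for every $N$, uniformly in $x$;
\item the integral curves of the gradient of $\phi_\theta$ are the null geodesics with
asymptotic direction $\theta$.
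\end{enumerate}
In particular, if $\theta\ne\theta'$, then $d\phi_\theta$ and $d\phi_{\theta'}$ are not
proportional at any point.
\end{prop}

\begin{proof}
Parametrized by $t$, null geodesics solve Hamilton's equations for a Hamiltonian that
differs from the free one by a term which is Schwartz in $X$. We solve these equations by
iteration from $t=-\infty$. For every $z\in\BB R^3$ we get a unique null geodesic
$t\mapsto(t,\Phi_t(z))$ asymptotic to the line $t\mapsto(t,z+t\theta)$. It is smooth in $z$, and
\begin{equation}  \label{asymp}
\Phi_t(z)-z-t\theta=O(|t|^{-N})
\end{equation}
as $t\to-\infty$, with all derivatives and uniformly in $z$. By Lemma \ref{same-line},
iteration from $t=+\infty$ produces the same geodesics, so (\ref{asymp}) also holds as
$t\to+\infty$. Hence there is a $T$ such that $\Phi_t$ is a diffeomorphism of $\BB R^3$ for
$|t|\ge T$. For these $t$ define
\begin{equation}  \label{phi-def}
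\phi(t,\Phi_t(z))=-\theta\cdot z.
\end{equation}
Let $p(t,z)$ be the momentum covector along the geodesic, normalized so that
$p\to d\ell_\theta$ as $t\to-\infty$. The pairing of $p$ with the variation field of a family
of null geodesics is constant along the geodesic. Therefore, for all $t$ and all $w\in\BB R^3$,
\begin{equation}  \label{pairing}
p\bigl(0,D\Phi_t(z)w\bigr)=-\theta\cdot w.
\end{equation}
Since $p$ also annihilates the tangent of the geodesic, $p=d\phi$ wherever (\ref{phi-def})
defines $\phi$.

We show that $D\Phi_t$ is always invertible, following the idea of \cite{ORS}.
We use the following theorem (\cite{ON}, Theorem 10.51). A causal curve from a spacelike
submanifold to a point $q$ can be deformed into a timelike one, unless it is a null
geodesic normal to the submanifold with no focal points before $q$.

Fix $s\in\BB R$ and let $\Sigma=\{t=-T,\ \phi\ge s\}$. By (\ref{speed}), its causal future
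$J^+(\Sigma)$ is closed. By the theorem just quoted, every boundary point of $J^+(\Sigma)$ with
$t>-T$ lies on a null geodesic that leaves the surface $\partial\Sigma$ in the outward normal
direction. These are the geodesics of our family with $-\theta\cdot z=s$. So the boundary of
$J^+(\Sigma)$ meets the slice $t=T$ only within $\{\phi=s\}$. The set $\{t=T,\ \phi<s\}$ is
connected, and by (\ref{speed}) it is not contained in $J^+(\Sigma)$. Hence it is disjoint from
$J^+(\Sigma)$. The timelike future of $\Sigma$ is open, so it contains no point of
$\{t=T,\ \phi=s\}$.

Suppose that $D\Phi_{t_0}(z)w=0$ with $w\ne0$ and $|t_0|<T$, and take $s=-\theta\cdot z$.
By (\ref{pairing}), $\theta\cdot w=0$. So $(t_0,\Phi_{t_0}(z))$ is a focal point of $\partial\Sigma$
along a normal null geodesic. Then $(T,\Phi_T(z))$ lies in the timelike future of $\Sigma$,
which is a contradiction.

Thus $\Phi_t$ is a local diffeomorphism. It is proper, because $\Phi_t(z)-z$ is bounded in $z$,
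so it is a diffeomorphism of $\BB R^3$. Now (\ref{phi-def}) defines $\phi=\phi_\theta$ on all of
$\BB M$. Properties 1 and 3 follow from $d\phi=p$, and property 2 follows from (\ref{asymp}).
\end{proof}

\section{Deformed Plane Waves}  \label{wave-section}

We now show that the profile of a plane wave is not distorted. The correspondence
$u\mapsto u\IN$ induces a linear map $\psi\mapsto\psi\IN$ on free field strengths. For a constant
field strength $\xi$ we write
$$
\Psi(X)\xi=\xi\IN(X).
$$
We say that $\xi$ is \emph{adapted to} $\theta$ if $\xi\in{\cal P}_\theta$ for $n=0,1$, or
$\xi\in d\ell_\theta\wedge{\cal P}_\theta$ for $n=2$. Then $f(\ell_\theta)\xi$ is a free field strength
for every tempered $f$.

\begin{prop}  \label{undistorted}
Let $\xi\ne0$ be adapted to $\theta$. Then $\Psi\xi$ has no zeros, and for every tempered $f$
$$
\bigl(f(\ell_\theta)\,\xi\bigr)\IN=f(\phi_\theta)\,\Psi\xi.
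$$
\end{prop}

\begin{proof}
Write $\ell=\ell_\theta$, $\phi=\phi_\theta$ and $\psi_f=(f(\ell)\xi)\IN$. Suppose that $f$ vanishes on
$(-\infty,s+2\epsilon)$. Choose $T$ so that $|\phi-\ell|<\epsilon$ for $t\le-T$. The set
$\{\phi<s+\epsilon,\ t<-T\}$ contains its own past, and $f(\ell)=0$ on it. By (G3), $\psi_f=0$ there.
Uniqueness in the Cauchy problem for (\ref{L}) then gives $\psi_f=0$ on all of
$\{\phi<s+\epsilon\}$. By Lemma \ref{schwartz}, $\psi_f$ is also the outgoing solution, so we may
reverse the direction of time. Hence, if $f$ vanishes on $(s-2\epsilon,\infty)$, then $\psi_f=0$ on
$\{\phi>s-\epsilon\}$.

It follows that $\psi_f(X)=0$ whenever $f$ vanishes near $\phi(X)$. So $f\mapsto\psi_f(X)$ is a
distribution supported at the point $\phi(X)$. By (G1) and the compactness of the closure of
$\BB M$ in $\BB E$, its order is bounded independently of $X$. Thus
$$
\psi_f=\sum_{k=0}^Na_k\,f^{(k)}(\phi).
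$$
On the level set $\phi=s$, the coefficient $a_k$ equals $\psi_f$ for the polynomial
$f(\ell)=(\ell-s)^k/k!$. Expanding in powers of $s$, we see that $a_k$ is smooth. By Lemma
\ref{schwartz}, $a_k$ differs on this level set from $(\ell-s)^k\xi/k!$ by the restriction of a
Schwartz function. So along every integral curve of the gradient of $\phi$,
\begin{equation}  \label{limits}
a_0\to\xi \quad\text{and}\quad a_k\to0 \ \ (k\ge1) \qquad\text{as $t\to-\infty$}.
\end{equation}

Let $K$ be the largest index for which $a_K$ is not identically zero. Since $d\phi$ is null, the
coefficient of $f^{(K+1)}(\phi)$ in the equation $L\psi_f=0$ gives
$$
2g^{\mu\nu}\partial_\mu\phi\,\partial_\nu a_K
+\bigl(g^{\mu\nu}\partial_\mu\partial_\nu\phi+B^\mu\partial_\mu\phi\bigr)a_K=0.
$$
On each integral curve this is a linear ordinary differential equation $da_K/dt=M(t)a_K$.
By Proposition \ref{phase}, $M$ is integrable at $-\infty$. So a solution that tends to zero at
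$-\infty$ vanishes identically, and a solution with nonzero limit has no zeros.
By (\ref{limits}), $K=0$ and $a_0$ has no zeros. Taking $f=1$ gives $a_0=\Psi\xi$.
\end{proof}

\section{Conformal Flatness}  \label{flat-section}

In this section we finish the proof of Theorem \ref{main}. The key point is that the phase
$\phi_\theta$ depends linearly on $\theta$.

\begin{prop}  \label{linear}
If $S=1$, there are smooth real functions $Y^0,\dots,Y^3$ on $\BB M$ such that
$$
\phi_\theta=Y^0-\theta\cdot(Y^1,Y^2,Y^3) \qquad\text{for all $\theta\in S^2$}.
$$
They are local coordinates near every point, and $g^{-1}(dY^a,dY^b)=\lambda\,\eta^{ab}$ for a
positive function $\lambda$.
\end{prop}

\begin{proof}
A nonzero spinor $\kappa\in\BB C^2$ determines a direction $\theta$ by $(\sigma\cdot\theta)\kappa=\kappa$.
Then
$$
|\kappa|^2\ell_\theta=\kappa^*(t-\sigma\cdot x)\kappa.
$$
Fix a nonzero $v\in\BB C^r$ and put $\xi(\kappa)=\kappa^{\otimes n}\otimes v$. For $n=2$ we use the
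usual identification of the symmetric square of $\BB C^2$ with the self-dual 2-forms. Then
$\xi(\kappa)$ is adapted to $\theta$.

The free field strength $|\kappa|^2\ell_\theta\,\xi(\kappa)$ is a polynomial of degree $n+1$ in $\kappa$
and of degree 1 in $\bar\kappa$. Its coefficients are free field strengths. Apply the linear map
$\psi\mapsto\psi\IN$ and evaluate at a point $X$. By Proposition \ref{undistorted},
\begin{equation}  \label{poly}
|\kappa|^2\phi_\theta(X)\,a(\kappa)=\bar\kappa_1\Lambda_1(\kappa)+\bar\kappa_2\Lambda_2(\kappa),
\qquad a(\kappa)=\Psi(X)\xi(\kappa).
\end{equation}
Here $a$ and $\Lambda_j$ are vectors of homogeneous polynomials in $\kappa$, of degrees $n$ and $n+1$
respectively, and $a(\kappa)\ne0$ for $\kappa\ne0$.

Take the exterior product of (\ref{poly}) with $a(\kappa)$. We obtain a polynomial identity in
$\kappa$ and $\bar\kappa$, which gives $\Lambda_j\wedge a=0$ for $j=1,2$. The components of $a$ have no
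common factor, because they have no common zero other than the origin. Therefore
$\Lambda_j=\lambda_ja$ for linear forms $\lambda_j$, and
$$
|\kappa|^2\phi_\theta(X)=\bar\kappa_1\lambda_1(\kappa)+\bar\kappa_2\lambda_2(\kappa).
$$
The right side is real, so it is a Hermitian form in $\kappa$. We write it as
$\kappa^*(Y^0-\sum_j\sigma^jY^j)\kappa$ and obtain the formula for $\phi_\theta$. The $Y^a$ are smooth,
since they are linear combinations of finitely many $\phi_\theta$.

Since every $d\phi_\theta$ is null, the quadratic form with matrix $g^{-1}(dY^a,dY^b)$ vanishes on the
light cone of $\eta$. So it equals $\lambda\eta^{ab}$. If $\lambda$ vanished at a point, the covectors
$d\phi_\theta$ would span a totally null subspace there. They would all be proportional, contrary
to Proposition \ref{phase}. Hence $\lambda\ne0$, the $dY^a$ form a basis, and $\lambda>0$ by comparison
of signatures.
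\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition 1 implies condition 2 by Theorem \ref{no-scattering}.

Assume condition 2. By Proposition \ref{linear}, $g$ is conformally flat, so its Weyl tensor
vanishes. For $n=2$ there is nothing more to prove. For $n=0,1$ the remaining statements are
local and conformally invariant. We pass to the coordinates $Y$, rescale the metric, and change
the spin frame accordingly. The coordinates $Y$ have the orientation and time orientation of $X$,
by property 2 of Proposition \ref{phase}. We may then assume that $g=\eta$ and
$\phi_\theta=\ell_\theta$. By Proposition \ref{undistorted}, $f(\ell_\theta)\Psi\xi$ is a solution for all
$f$, all $\theta$ and all adapted $\xi$. The coefficients of $f'$ and of $f$ in the equation must
vanish separately.

Let $n=0$. Then $\Psi$ is an invertible $r\times r$ matrix. The coefficient of $f'$ shows that the
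covariant derivative of $\Psi$ vanishes in every null direction, so $\nabla\Psi=0$. Hence $F_A=0$.
The coefficient of $f$ now gives $V\Psi=0$, so $V=0$.

Let $n=1$. The coefficient of $f'$ shows that $\Psi(\kappa\otimes v)\in\kappa\otimes\BB C^r$ for all
$\kappa$ and $v$. A $2\times2$ matrix for which every vector is an eigenvector is scalar. Therefore
$\Psi=1\otimes U$, and $U$ is invertible because $\Psi(\kappa\otimes v)\ne0$ for $\kappa,v\ne0$.
The coefficient of $f$ gives $\sum_a\sigma^a\otimes\nabla_aU=0$. The four matrices $\sigma^a$ are
linearly independent, so $\nabla U=0$ and $F_A=0$. This proves condition 3.

Finally, assume condition 3. The manifold $(\BB E,\tilde g)$ is simply connected and conformally
flat. It has a developing map to $(\BB E,\tilde\eta)$, which we normalize to be the identity on
$\BB E^-$. By Liouville's theorem, its restriction to $\BB E^+$ is a conformal transformation of
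$(\BB E,\tilde\eta)$. This transformation has the same jet at $i^0$ as the identity, so it is the
identity. Likewise, the flat connection $A$ has a parallel frame equal to 1 on $\BB E^-$, and by
continuity at $i^0$ the frame equals 1 on $\BB E^+$. The same argument applies to the lift of the
developing map to spinors. Together these transformations carry a smooth free solution $u$ on
$\BB E$ to a solution of the deformed equation that equals $u$ on both $\BB E^-$ and $\BB E^+$.
So $Su=u$ for all wave packets, which gives condition 1.
\end{proof}

Combining Theorem \ref{main} with the second statement of Theorem \ref{no-scattering}, we see that
there is no energy threshold for the creation of massless fermions.

\begin{cor}  \label{soft}
Let $n=1$, and suppose that the Weyl tensor of $g$ or the curvature $F_A$ is not zero. Then for
every $\epsilon>0$ there is a collinear pair of total energy less than $\epsilon$ whose creation
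amplitude is not zero.
\end{cor}

We conclude this section with the scalar fields that are not conformally coupled.

\begin{cor}
Let $\zeta$ be a real number other than $\frac16$. The equation $(\nabla^\mu\nabla_\mu+\zeta R)u=0$, with
$A=0$, creates no pairs if and only if $g$ is flat.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $V=(\zeta-\frac16)R$. A flat metric satisfies condition 3.
Conversely, if no pairs are created, then $R=0$. So the constant 1 solves the equation and
$\Psi=1$. The rescaling in the proof of Theorem \ref{main} replaces $\Psi$ by $\lambda^{-1/2}$, and we
showed that the rescaled $\Psi$ is parallel. Hence $\lambda$ is constant and $g$ is flat.
\end{proof}

\section{Examples}  \label{ex-section}

We return to the potentials with spacelike spectrum, and exhibit the pairs that are invisible to
first order.

\begin{ex}
{\rm
Let $P=\square+\epsilon V$, where $V\ne0$ is real and $\hat V(q)=\int e^{iq\cdot X}V(X)\,dX$ is smooth and
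compactly supported in $\{q^2<0\}$. Products of momenta are taken with respect to $\eta$. The term of
order $\epsilon$ in the amplitude is $\hat V$ evaluated at the transferred momentum. For a pair this
momentum is timelike or null, so the term vanishes.

Let $k=(1,\theta)$. For small $\omega$, the term of order $\epsilon^2$ in the forward amplitude is
$$
\Theta_2(\omega',\omega)=\int\frac{\hat V\bigl((\omega'-\omega)k-q\bigr)\,\hat V(q)}
{q^2+2\omega\,k\cdot q}\,\frac{dq}{(2\pi)^4}.
$$
It is smooth near the origin, and
$$
\Bigl(\frac\partial{\partial\omega'}+\frac\partial{\partial\omega}\Bigr)^2\Theta_2(0,0)
=8\int|\hat V(q)|^2\,\frac{(k\cdot q)^2}{(q^2)^3}\,\frac{dq}{(2\pi)^4}<0.
$$
So $\Theta_2$ cannot vanish on the quadrant $\omega'<0<\omega$, and pairs are created at the second order.
The definite sign of this integral is the lowest order instance of the positivity in
(\ref{balance}).
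}
\end{ex}

\begin{ex}
{\rm
Decay in time and decay in space are both needed. A static potential $V(x)\ge0$ creates no pairs.
Neither does $V=2/\cosh^2t$, because the equation $u''+(k^2+2/\cosh^2t)u=0$ is reflectionless for every
$k>0$ (compare \cite{LM}).
}
\end{ex}

\begin{ex}
{\rm
The analogue of Theorem \ref{main} in two dimensions, which is the setting of complex analysis, is
false. There the two Weyl equations with an abelian gauge field $A$ are transport equations along the
two families of null lines. The operator $S$ is multiplication by the holonomy of $A$ along these lines.
If the Fourier transform of $A$ vanishes on the light cone, then $S=1$, although $dA$ need not vanish.
In four dimensions there is a whole sphere of null directions, and Proposition \ref{linear} rules this
out.
}
\end{ex}

\begin{rem}
{\rm
Theorem \ref{main} compares a deformation with the flat one. We do not know whether two arbitrary
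deformations that carry the vacuum to the same state, that is, give the same space $S({\cal H}^+)$ up to
closure, must be equivalent.
}
\end{rem}

\begin{thebibliography}{AADNR}

\bibitem[AADNR]{AADNR} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis, R.~Rattazzi,
{\em Causality, analyticity and an IR obstruction to UV completion}, JHEP {\bf 10} (2006), 014.

\bibitem[BGP]{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, {\em Wave Equations on Lorentzian Manifolds and
Quantization}, European Mathematical Society, 2007.

\bibitem[CV]{CV} A.~Campos, E.~Verdaguer, {\em Production of spin-1/2 particles in inhomogeneous
cosmologies}, Phys. Rev. D {\bf 45} (1992), 4428.

\bibitem[De]{De} N.~Dencker, {\em On the propagation of polarization sets for systems of real principal
type}, J. Funct. Anal. {\bf 46} (1982), 351--372.

\bibitem[FV]{FV} C.~J.~Fewster, R.~Verch, {\em Dynamical locality and covariance: What makes a physical
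theory the same in all spacetimes?}, arXiv:1106.4785.

\bibitem[FL08]{FL08} I.~Frenkel, M.~Libine, {\em Quaternionic analysis, representation theory and
physics}, Adv. Math. {\bf 218} (2008), 1806--1877.

\bibitem[FL15]{FL15} I.~Frenkel, M.~Libine, {\em Anti de Sitter deformation of quaternionic analysis and
the second order pole}, arXiv:1404.7098.

\bibitem[FL19]{FL19} I.~Frenkel, M.~Libine, {\em Quaternionic analysis, representation theory and
physics II}, arXiv:1907.01594.

\bibitem[Fr]{Fr} J.~A.~Frieman, {\em Particle creation in inhomogeneous spacetimes}, Phys. Rev. D
{\bf 39} (1989), 389.

\bibitem[GGT]{GGT} M.~Gell-Mann, M.~L.~Goldberger, W.~E.~Thirring, {\em Use of causality conditions in
quantum theory}, Phys. Rev. {\bf 95} (1954), 1612.

\bibitem[Gu]{Gu} V.~Guillemin, {\em Cosmology in $(2+1)$-Dimensions, Cyclic Models, and Deformations of
$M_{2,1}$}, Annals of Mathematics Studies {\bf 121}, Princeton University Press, 1989.

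\bibitem[LM]{LM} F.~C.~Lombardo, F.~D.~Mazzitelli, {\em Shortcuts to adiabaticity, unexciting
backgrounds, and reflectionless potentials}, arXiv:2601.11256.

\bibitem[ORS]{ORS} L.~Oksanen, Rakesh, M.~Salo, {\em Rigidity in the Lorentzian Calder\'on problem with
formally determined data}, arXiv:2409.18604.

\bibitem[ON]{ON} B.~O'Neill, {\em Semi-Riemannian Geometry with Applications to Relativity}, Academic
Press, 1983.

\bibitem[Pa]{Pa} L.~Parker, {\em Quantized fields and particle creation in expanding universes I},
Phys. Rev. {\bf 183} (1969), 1057; see also the review arXiv:1205.5616.

\bibitem[Sch]{Sch} J.~Schwinger, {\em On gauge invariance and vacuum polarization}, Phys. Rev. {\bf 82}
(1951), 664.

\bibitem[ZS]{ZS} Ya.~B.~Zel'dovich, A.~A.~Starobinsky, {\em Rate of particle production in gravitational
fields}, JETP Lett. {\bf 26} (1977), 252.

\end{thebibliography}

\end{document}
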